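\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\newcommand{\Ao}{\mathring{A}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}

\title[A short proof of Green function rigidity]{A short proof of Green function rigidity for surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of M.~Lai and C.~Zhang, conjectured by X.~Chen and Y.~Shi: a closed $C^2$ embedded surface in $\mathbb{R}^3$ is a round sphere if, for a single pole $p$, its Green function equals $-\frac{1}{2\pi}\ln|p-q|+c$. The proof consists of one divergence identity and an integration by parts.
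\end{abstract}
\maketitle

\section{Introduction}

Chen and Shi \cite{CS} computed the Green functions of the conformally covariant GJMS operators on $\mathbb{S}^n\subset\mathbb{R}^{n+1}$ and found that they are elementary functions of the Euclidean distance $|p-q|$. For the operators of second order, their formulas read:
\begin{itemize}
\item $G(p,q)=-\frac{1}{2\pi}\ln|p-q|+c$ for the Laplacian on $\mathbb{S}^2$;
\item $G(p,q)=\frac{1}{(n-2)|\mathbb{S}^{n-1}|}\,|p-q|^{2-n}$ for the conformal Laplacian on $\mathbb{S}^n$, $n\geq3$.
\end{itemize}
They proved that round spheres are the only closed embedded hypersurfaces on which these formulas hold for all $p$ and $q$, and they predicted that one pole suffices.

\begin{conjecture}[Chen--Shi, second order case]
If the Green function of a closed embedded hypersurface $M^n\subset\mathbb{R}^{n+1}$ is given by the formula above for one $p\in M$ and all $q\neq p$, then $M$ is a round sphere.
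\end{conjecture}

The cases $n=3,4,5$ were settled in \cite{CS}, and all $n\geq3$ by Chen, Gan and Shi \cite{CGS}. Both papers invert $M$ about $p$ and apply the positive mass theorem to the resulting scalar-flat manifold. For $n=2$, Chen and Shi treated analytic surfaces of revolution, and Lai and Zhang \cite{LZ} then obtained the full result.

\begin{theorem}[Lai--Zhang]\label{Tmain}
Let $M$ be a closed embedded surface of class $C^2$ in $\mathbb{R}^3$, with Green function $G$. If for some $p\in M$ and $c\in\mathbb{R}$ we have
\[
G(p,q)=-\frac{1}{2\pi}\ln|p-q|+c\qquad\text{for all }q\in M\setminus\{p\},
\]
then $M$ is a round sphere.
\end{theorem}

The proof in \cite{LZ}, which is the only earlier one we know of, writes $M$ as a radial graph over a hemisphere and determines its asymptotics at the pole. It then obtains rotational symmetry by a moving plane argument for a singular Dirichlet problem, and ends with a uniqueness argument for a singular ODE. In this paper we replace all of these steps by a single identity.

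To describe it, put $p$ at the origin. Let $y$ be the position vector, $y^\top$ its tangential part, $\nu$ the unit normal, $H$ the mean curvature and $\Ao$ the trace-free shape operator. Set $u=2\langle y,\nu\rangle/|y|^2$. As observed in \cite{LZ}, the hypothesis makes $u(H-u)$ a positive constant. We show that this equation and the Codazzi equation give
\begin{equation}\label{eq:key}
\dv\Big(\frac{\Ao\,y^\top}{u}\Big)=-\frac{|y|^2}{2}\Big(|\Ao|^2+\frac{|\nabla u|^2}{u^2}\Big)\qquad\text{on }M\setminus\{0\}.
\end{equation}
The vector field on the left is $O(|y|)$ at the pole, so integration yields $\Ao\equiv0$. We use \eqref{eq:key} in weak form, which covers $C^2$ surfaces without any regularity theory.

The method has classical sources. Integral formulas involving the position vector go back to Jellett \cite{J}, Minkowski and Hsiung \cite{H}; weighted versions were applied to rigidity problems by Kwong \cite{K} and by Kwong, Lee and Pyo \cite{KLP}. Contracting a trace-free tensor with a vector field so that the divergence has a sign is the device of Obata \cite{O}. Our contribution is the weight $1/u$, which turns the divergence into a sum of squares.

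Section~\ref{S2} derives the equation for $u$ and the weak Codazzi equation. Section~\ref{S3} proves Theorem~\ref{Tmain}. Section~\ref{S4}, which the proof does not need, comments on the weight and on immersed surfaces.

\section{Preparations}\label{S2}

\subsection{Basic setup}
Let $M$ be as in Theorem~\ref{Tmain}, with $p=0$, and write $M^*=M\setminus\{0\}$. The symbols $\nabla$, $\dv$ and $\Delta$ refer to the induced metric. The Green function satisfies
\begin{equation}\label{eq:green}
\Delta G(0,\cdot)=\frac{1}{\Area(M)}-\delta_0 .
\end{equation}
Integrating \eqref{eq:green} over a component of $M$ shows that this component contains $0$. So $M$ is connected, and hence so is $M^*$.

The exterior unit normal $\nu$ is $C^1$, and the shape operator $A=d\nu$ is continuous and symmetric. We put
\[
H=\operatorname{tr}A,\qquad \Ao=A-\frac H2 I,\qquad y^\top=y-\langle y,\nu\rangle\nu .
\]
For a $C^1$ tangent field $V$, we denote by $\nabla V$ the endomorphism that sends $e$ to the tangential part $\nabla_eV$ of $dV(e)$. Differentiating along $M$ gives
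\begin{equation}\label{eq:basic}
\nabla|y|^2=2y^\top,\qquad \nabla\langle y,\nu\rangle=Ay^\top,\qquad \nabla y^\top=I-\langle y,\nu\rangle A .
\end{equation}
Hence the function
\[
u=\frac{2\langle y,\nu\rangle}{|y|^2}\in C^1(M^*)
\]
satisfies
\begin{equation}\label{eq:gradu}
(A-uI)\,y^\top=\frac{|y|^2}{2}\,\nabla u .
\end{equation}
Also by \eqref{eq:basic}, on $M^*$ we have
\[
\Delta\ln|y|^2=\dv\frac{2y^\top}{|y|^2}
=\frac{4-2H\langle y,\nu\rangle}{|y|^2}-\frac{4\big(|y|^2-\langle y,\nu\rangle^2\big)}{|y|^4}=u^2-Hu .
\]
Since $G(0,y)=-\frac1{4\pi}\ln|y|^2+c$, equation \eqref{eq:green} gives the mean curvature equation of \cite[Section~2.1]{LZ}:
\begin{equation}\label{eq:surface}
u(H-u)=\lambda\quad\text{on }M^*,\qquad\text{where }\lambda=\frac{4\pi}{\Area(M)}>0 .
\end{equation}
In particular $u$ never vanishes, and $H=u+\lambda/u$ is $C^1$ on $M^*$. The two summands have the same sign, so
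\begin{equation}\label{eq:bound}
\frac1{|u|}\leq\frac1\lambda\max_M|H| .
\end{equation}
Finally, differentiating \eqref{eq:surface} gives
\begin{equation}\label{eq:gradH}
\frac12\nabla H=-\Big(\frac H2-u\Big)\frac{\nabla u}{u}.
\end{equation}

\subsection{An integral lemma}
On a smooth surface, the next lemma is the Codazzi equation $\dv\Ao=\frac12\nabla H$ integrated by parts. We include a proof that is valid for $C^2$ surfaces.

\begin{lemma}\label{Lcodazzi}
Every $C^1$ tangent field $V$ on a closed oriented $C^2$ surface $M$ in $\mathbb{R}^3$ satisfies
\[
\int_M\langle\Ao,\nabla V\rangle=\frac12\int_M H\dv V .
\]
\end{lemma}

\begin{proof}
We have $\int_M df\wedge dg=0$ for all $f,g\in C^1(M)$. Indeed, for $g\in C^2$ this is Stokes' theorem applied to $f\,dg$, and $C^2(M)$ is dense in $C^1(M)$. Therefore, with $Z=\nu\times V$, the form $\omega=\sum_{k=1}^3dZ_k\wedge d\nu_k$ has integral zero.

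At a given point, choose an orthonormal tangent basis with $Ae_i=\kappa_ie_i$ and $e_1\times e_2=\nu$. The tangential part of $dZ(e_i)$ is $\nu\times\nabla_{e_i}V$, so
\begin{align*}
\omega(e_1,e_2)&=\kappa_2\langle\nu\times\nabla_{e_1}V,e_2\rangle-\kappa_1\langle\nu\times\nabla_{e_2}V,e_1\rangle\\
&=\kappa_2\langle\nabla_{e_1}V,e_1\rangle+\kappa_1\langle\nabla_{e_2}V,e_2\rangle
=\frac H2\dv V-\langle\Ao,\nabla V\rangle .\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem~\ref{Tmain}}\label{S3}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Consider the $C^1$ tangent field $Y=y^\top/u$ on $M^*$.

\medskip
{\bf 1. The pointwise identity}

We have $\langle\Ao,I\rangle=0$, $\langle\Ao,A\rangle=|\Ao|^2$ and $\langle y,\nu\rangle/u=|y|^2/2$. Thus \eqref{eq:basic} and \eqref{eq:gradH} give, respectively,
\begin{align*}
\langle\Ao,\nabla Y\rangle&=-\frac{|y|^2}{2}|\Ao|^2-\frac1{u^2}\langle\Ao y^\top,\nabla u\rangle,\\
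\frac12\langle\nabla H,Y\rangle&=-\frac1{u^2}\Big(\frac H2-u\Big)\langle y^\top,\nabla u\rangle .
\end{align*}
Add the two lines. Since $\Ao+(\frac H2-u)I=A-uI$, formula \eqref{eq:gradu} yields
\begin{equation}\label{eq:pointwise}
\langle\Ao,\nabla Y\rangle+\frac12\langle\nabla H,Y\rangle=-\frac{|y|^2}{2}\Big(|\Ao|^2+\frac{|\nabla u|^2}{u^2}\Big).
\end{equation}

\medskip
{\bf 2. Integration}

For small $\epsilon>0$, take a $C^1$ function $\eta:M\to[0,1]$ with $\eta=0$ where $|y|\leq\epsilon$, $\eta=1$ where $|y|\geq2\epsilon$, and $|\nabla\eta|\leq2/\epsilon$. Lemma~\ref{Lcodazzi} for $V=\eta Y$ and the divergence theorem for the $C^1$ field $\eta HY$ give
\[
\int_M\eta\langle\Ao,\nabla Y\rangle+\int_M\langle\Ao Y,\nabla\eta\rangle=\frac12\int_MH\dv(\eta Y)=-\frac12\int_M\eta\langle\nabla H,Y\rangle .
\]
By \eqref{eq:pointwise}, this says that
\[
\int_M\eta\,\frac{|y|^2}{2}\Big(|\Ao|^2+\frac{|\nabla u|^2}{u^2}\Big)=\int_M\langle\Ao Y,\nabla\eta\rangle .
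\]
The tensor $\Ao$ is bounded, and $|Y|\leq C|y|$ by \eqref{eq:bound}. So the integrand on the right is bounded independently of $\epsilon$. It is supported in $M\cap\{|y|\leq2\epsilon\}$, whose area tends to $0$ with $\epsilon$. The integrand on the left is nonnegative and continuous. Letting $\epsilon\to0$, we obtain
\[
\Ao=0\quad\text{and}\quad\nabla u=0\qquad\text{on }M^*.
\]

\medskip
{\bf 3. Conclusion}

As $M^*$ is connected, $H=u+\lambda/u$ is a nonzero constant. By continuity $d\nu=\frac H2I$ on all of $M$, so $y-\frac2H\nu$ is a constant vector. Thus $M$ lies in a sphere of radius $2/|H|$. Being a closed surface, $M$ is both open and closed in that sphere, and so equals it.
\end{proof}

\section{Further discussion}\label{S4}

The weight $1/u$ can be found systematically. For $Y=\phi(u)\,y^\top$ with an arbitrary $C^1$ function $\phi$, the computation of Step~1 gives
\begin{align*}
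\langle\Ao,\nabla Y\rangle+\frac12\langle\nabla H,Y\rangle
={}&-\frac{|y|^2}{2}\Big(u\phi\,|\Ao|^2-\phi'\,|\nabla u|^2\Big)\\
&-\frac{(u\phi)'}{u}\Big(\frac H2-u\Big)\langle y^\top,\nabla u\rangle .
\end{align*}
The last term has no evident sign. It drops out when $u\phi$ is constant, and for that choice the two remaining terms have the same sign.

Since no reflection is involved, the argument also applies to surfaces with self-intersections, even if several sheets pass through the pole.

\begin{proposition}
Let $y:M\to\mathbb{R}^3$ be a $C^2$ immersion of a closed connected surface. If $\Delta\ln|y|$ is a negative constant on $M\setminus y^{-1}(0)$, then $y$ is a diffeomorphism onto a round sphere.
\end{proposition}

\begin{proof}
The set $y^{-1}(0)$ is finite, because $y$ is locally injective and $M$ is compact. If $M$ is orientable, then $u(H-u)$ is a positive constant on the connected set $M^*=M\setminus y^{-1}(0)$. Formulas \eqref{eq:bound} and \eqref{eq:gradH}, Lemma~\ref{Lcodazzi} and Section~\ref{S3} then apply unchanged, and show that $y(M)$ is a round sphere. Otherwise the same conclusion follows from the orientable double cover. In either case $y$ is a local diffeomorphism from a compact connected surface to a sphere. It is therefore a covering map, and hence a diffeomorphism.
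\end{proof}

\end{document}
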